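\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\ka}{\kappa}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short construction of free left distributive algebras
of elementary embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brooke-Taylor, Cramer, and Miller Edwards proved from the large cardinal
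axiom I2 that there are two rank-to-rank embeddings which generate a free
left distributive algebra under application. We give a short proof that
needs only I3 and yields continuum many free generators with no extra
work. It rests on one lemma: certain sets of ordinals attached to an
embedding decrease lexicographically on passing from $k$ to $k\cdot a$.
\end{abstract}

\section{Introduction}

A left distributive (LD) algebra is a set with a binary operation satisfying
$a\cdot(b\cdot c)=(a\cdot b)\cdot(a\cdot c)$. Conjugation in a group is the
classical example, but it is idempotent and so far from free. Set theory
supplies examples of another kind. For a limit ordinal $\lambda$, the set
$\Ecal_\lambda$ of nontrivial elementary embeddings of $V_\lambda$ into
itself is an LD algebra under the operation of \emph{application}. The
axiom I3 says that some $\Ecal_\lambda$ is nonempty.

Laver \cite{Laver92} proved that each member of $\Ecal_\lambda$ generates a
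free LD algebra. Dehornoy \cite{Deh94} then realized the one-generated free
algebra in ZFC using braids, and Larue \cite{Larue} did the same for several
generators. A two-generated free algebra of embeddings was constructed by
Brooke-Taylor, Cramer, and Miller Edwards \cite{BCM}. They assumed that
$\Ecal_\lambda$ has a $\Sigma^1_1$-elementary member, which is the axiom I2,
and raised the question whether I3 is enough. We prove their theorem in the
following stronger form.

\begin{thm}\label{main}
If $\Ecal_\lambda\neq\emptyset$, then there are two members of
$\Ecal_\lambda$ that freely generate an LD algebra under application.
In fact there is a set of $2^{\aleph_0}$ members that does so.
\end{thm}

Cramer, Ho, Miller Edwards, and Trang \cite[Section 1]{CHMT} report a
further work, dated 2026, that obtains up to $2^{\aleph_0}$ free generators.
We have not seen that work, and the passage gives neither its hypothesis nor
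its method. We therefore claim no priority for the statement of
Theorem~\ref{main}; our contribution is the proof. In a related direction,
Van Name \cite[Section 7]{VanName} used large cardinals to embed
many-generated free LD algebras into inverse limits of multigenic Laver
tables.

Our two generators are those of \cite{BCM}. We also keep the plan of that
paper: arrange for the generators to avoid alternate intervals of a critical
sequence in a strong sense, show that this persists under application, and
finish with Dehornoy's quadrichotomy. In \cite{BCM} the plan is carried out
with square roots of embeddings, a four-part induction on definable
fragments of embeddings, and preservation theorems of Laver and Martin for
second-order statements. None of these is needed here.

Instead we attach to $k\in\Ecal_\lambda$ and $\delta<\lambda$ the set
$S_\delta(k)$ of ordinals $k(f)(x)\geq\delta$ with $f,x\in V_\delta$. We show
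that $S_\delta(k\cdot a)$ precedes $S_\delta(k)$ lexicographically for all
large inaccessible $\delta$. Avoided intervals therefore persist. The same
inequality gives Laver's irreflexivity theorem, which \cite{BCM} quotes as a
separate input. Sets of this kind, and the function $F$ in
Lemma~\ref{descent}, come from Dougherty's proof of the Laver--Steel theorem,
presented in \cite[Section 1.5]{Deh10}. That proof compares order types,
whereas we use the lexicographic order, which also controls least elements.

Sections~\ref{LD} and~\ref{LC} state the background we assume, all of which
is also used in \cite{BCM}. Section~\ref{Tools} contains two lemmas, and
Section~\ref{Main} proves Theorem~\ref{main}. Section~\ref{Tables} draws the
consequence for Laver tables.

\section{Free Left Distributive Algebras}\label{LD}

We write $ab$ for $a\cdot b$ and associate to the left, so that $abc$ means
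$(ab)c$. For a finite sequence $\vec p=\langle p_1,\dots,p_r\rangle$, let
\[
\vec p\,x=p_1\cdot(p_2\cdot(\cdots(p_r\cdot x)\cdots)),
\]
with $\vec p\,x=x$ when $r=0$. We use one result about free LD algebras,
a theorem of ZFC known as the quadrichotomy.

\begin{thm}[Dehornoy {\cite[Chapter V, Section 3]{Deh00}}]\label{quad}
Let $u$ and $v$ be distinct elements of the free LD algebra on a set $X$.
After exchanging $u$ and $v$ if necessary, one of the following holds, with
all $a_i$, $b_i$, and $p_i$ in that algebra.
\begin{enumerate}
\item $v=ua_1\cdots a_m$ for some $m\geq1$.
\item $u=(\vec p\,x)a_1\cdots a_m$ and $v=(\vec p\,y)b_1\cdots b_n$ for some
distinct $x,y\in X$, some possibly empty $\vec p$, and some $m,n\geq0$.
\end{enumerate}
\end{thm}

\section{Large Cardinal Elementary Embeddings}\label{LC}

The facts in this section are standard; see \cite[Section 1]{Deh10} and
\cite[Sections 23--24]{Kanamori}. Fix a limit ordinal $\lambda$ with
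$\Ecal_\lambda\neq\emptyset$.

Each $k\in\Ecal_\lambda$ satisfies $k(\xi)\geq\xi$ for ordinals $\xi$. The
least ordinal it moves is its critical point $\crit k$, and $k$ is the
identity on $V_{\crit k}$. The \emph{critical sequence}
$\crit k<k(\crit k)<k(k(\crit k))<\cdots$ consists of inaccessible cardinals,
and by Kunen's theorem \cite{Kunen} it is cofinal in $\lambda$. Taking its
last term below $\delta$, we see that
\begin{equation}\label{jump}
\text{if $\crit k<\delta<\lambda$, then $\alpha<\delta\leq k(\alpha)$
for some $\alpha$.}
\end{equation}

The application of $k$ to $a\in\Ecal_\lambda$ is
$ka=\bigcup_{\alpha<\lambda}k(a\rest V_\alpha)$. This operation makes
$\Ecal_\lambda$ an LD algebra, and
\begin{equation}\label{app}
k(a\rest V_\alpha)=(ka)\rest V_{k(\alpha)}\qquad(\alpha<\lambda).
\end{equation}
In particular $(ka)(k(x))=k(a(x))$ and $\crit(ka)=k(\crit a)$.

Fix $j\in\Ecal_\lambda$ with critical sequence
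$\langle\ka_n:n<\omega\rangle$. Its \emph{right powers} are $j^{(0)}=j$ and
$j^{(n+1)}=jj^{(n)}$. The two identities following \eqref{app} give, by
induction on $n$,
\begin{equation}\label{powers}
\crit j^{(n)}=\ka_n
\qquad\text{and}\qquad
j^{(n)}(\ka_r)=\ka_{r+1}\ \text{ for }r\geq n.
\end{equation}

\section{Technical Tools: Limits and Lexicographic Descent}\label{Tools}

Our generators will be infinite composites of right powers of $j$. Such
limits go back to Laver \cite[Section 3]{Laver97}. Let
$A=\{n_0<n_1<\cdots\}$ be an infinite and coinfinite subset of $\omega$. Put
\[
h_0=\mathrm{id},\qquad h_{i+1}=j^{(n_i)}\circ h_i .
\]

\begin{lem}\label{limit}
For each $r$, the sequence $\langle h_i\rest V_{\ka_r}:i<\omega\rangle$ is
eventually constant. The pointwise limit
\[
j_A=\cdots\circ j^{(n_2)}\circ j^{(n_1)}\circ j^{(n_0)}
\]
is in $\Ecal_\lambda$, has critical point $\ka_{n_0}$, and satisfies
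$j_A(\ka_{n_0})\geq\ka_{n_0+1}$.
\end{lem}

\begin{proof}
By \eqref{powers}, $h_i$ maps $V_{\ka_r}$ into $V_{\ka_{r+i}}$. As $A$ is
coinfinite, $n_i\geq r+i$ for some $i$. Then $j^{(n_i)}$ and all later
factors are the identity on $V_{\ka_{r+i}}$, which proves the first claim.
The limit is elementary because it agrees with some $h_i$ on any given
finite tuple. Finally, every factor fixes the ordinals below $\ka_{n_0}$,
the first factor sends $\ka_{n_0}$ to $\ka_{n_0+1}$, and no factor decreases
an ordinal.
\end{proof}

\begin{dfn}
For $k\in\Ecal_\lambda$ and inaccessible $\delta<\lambda$, let $S_\delta(k)$
be the set of ordinals $\xi\geq\delta$ of the form $\xi=k(f)(x)$, where
$f\in V_\delta$ is a function and $x\in V_\delta\cap\dom k(f)$.
\end{dfn}

Taking $f=\{(0,\beta)\}$ shows that
\begin{equation}\label{const}
\text{if $\beta<\delta\leq k(\beta)$, then $k(\beta)\in S_\delta(k)$.}
\end{equation}
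The set $S_\delta(k)$ is a subset of $k(\delta)$, uniformly definable in
$V_\lambda$ from $k\rest V_\delta$. Hence \eqref{app} gives
\begin{equation}\label{transport}
p(S_\delta(k))=S_{p(\delta)}(pk)\qquad(p\in\Ecal_\lambda).
\end{equation}

For sets of ordinals, write $Y\prec Z$ if $Y\neq Z$ and the least ordinal on
which they differ belongs to $Z$. This is the lexicographic order on
characteristic functions, so it is a strict linear order. If $Y\prec Z$ and
$Z$ has no element below $\mu$, then neither does $Y$.

\begin{lem}\label{descent}
Let $k,a\in\Ecal_\lambda$, and let $\delta$ be inaccessible with
$\crit k<\delta<\lambda$. Then $S_\delta(ka)\prec S_\delta(k)$.
\end{lem}

\begin{proof}
By \eqref{jump}, choose $\alpha<\delta\leq k(\alpha)$. Define
\[
F(f,x)=a(f)(x)
\]
for those $f,x\in V_\alpha$ for which the right side is defined and is an
ordinal below $\delta$. Since $\delta$ is inaccessible,
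$\rng F\subseteq\beta$ for some $\beta$ with $\alpha\leq\beta<\delta$, and so
$F\in V_\delta$. The function $F$ is defined from $a\rest V_\alpha$ and
$\delta$. By elementarity and \eqref{app},
\[
k(F)(f,x)=(ka)(f)(x)
\]
for all $f,x\in V_{k(\alpha)}$ for which the right side is an ordinal below
$k(\delta)$. As $V_\delta\subseteq V_{k(\alpha)}$, each element of
$S_\delta(ka)\cap k(\delta)$ is thus a value of $k(F)$ at a pair in
$V_\delta$. These values are below $k(\beta)$, so
\[
S_\delta(ka)\cap k(\delta)\subseteq S_\delta(k)\cap k(\beta).
\]
But $k(\beta)\in S_\delta(k)\cap k(\delta)$ by \eqref{const}. Hence
$S_\delta(ka)\cap k(\delta)$ is a proper subset of
$S_\delta(k)\cap k(\delta)$, which gives $S_\delta(ka)\prec S_\delta(k)$.
\end{proof}

\section{Constructing free left distributive algebras of embeddings}
\label{Main}

We first find the intervals that $j_A$ avoids.

\begin{prop}\label{gap}
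Let $A\subseteq\omega$ be infinite and coinfinite. If $n\in A$, then
$S_{\ka_n}(j_A)$ has no element below $\ka_{n+1}$.
\end{prop}

\begin{proof}
Let $n=n_i$, and split the composite as $j_A=e\circ h_i$, where
$e=j_{\{n_i,n_{i+1},\dots\}}$. By Lemma~\ref{limit}, $\crit e=\ka_n$ and
$e(\ka_n)\geq\ka_{n+1}$, so $\rng e$ is disjoint from $[\ka_n,\ka_{n+1})$.
If $x\in V_{\ka_n}$ then $e(x)=x$, and so, whenever $j_A(f)(x)$ is defined,
\[
j_A(f)(x)=e(h_i(f))(e(x))=e\bigl(h_i(f)(x)\bigr)\in\rng e.\qedhere
\]
\end{proof}

\begin{dfn}
Call $k,\ell\in\Ecal_\lambda$ \emph{complementary}, written $k\perp\ell$, if
there are inaccessible cardinals $\delta_0<\delta_1<\cdots$ with supremum
$\lambda$ such that, for every $i$, at least one of $S_{\delta_i}(k)$ and
$S_{\delta_i}(\ell)$ has no element below $\delta_{i+1}$.
\end{dfn}

This relation is symmetric, and any tail of a witnessing sequence is again
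a witness.

\begin{lem}\label{perp}
Suppose $k\perp\ell$, and let $p,a\in\Ecal_\lambda$. Then
\textup{(i)}~$pk\perp p\ell$, \textup{(ii)}~$ka\perp\ell$, and
\textup{(iii)}~$k\neq\ell$.
\end{lem}

\begin{proof}
Take a witness $\langle\delta_i:i<\omega\rangle$ with $\delta_0>\crit k$.

(i) By \eqref{transport} and elementarity,
$\langle p(\delta_i):i<\omega\rangle$ witnesses $pk\perp p\ell$.

(ii) By Lemma~\ref{descent}, if $S_{\delta_i}(k)$ has no element below
$\delta_{i+1}$, then neither does $S_{\delta_i}(ka)$. So the same sequence
witnesses $ka\perp\ell$.

(iii) By \eqref{jump}, choose $\alpha<\delta_0\leq k(\alpha)$, and let $i$
satisfy $\delta_i\leq k(\alpha)<\delta_{i+1}$. Then
$k(\alpha)\in S_{\delta_i}(k)$ by \eqref{const}, whereas complementarity
forces $k(\alpha)\notin S_{\delta_i}(\ell)$.
\end{proof}

\begin{thm}\label{free}
Any set $X\subseteq\Ecal_\lambda$ of pairwise complementary embeddings
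freely generates an LD algebra under application.
\end{thm}

\begin{proof}
Let $w\mapsto\bar w$ be the evaluation homomorphism from the free LD algebra
on $X$ to $\Ecal_\lambda$. Given $u\neq v$, we show that $\bar u\neq\bar v$
in each case of Theorem~\ref{quad}.

\emph{Case 1: $v=ua_1\cdots a_m$ with $m\geq1$.} Take an inaccessible
$\delta<\lambda$ above the critical points of the embeddings
$\bar u\bar a_1\cdots\bar a_i$ for $0\leq i<m$. Applying Lemma~\ref{descent}
$m$ times gives $S_\delta(\bar v)\prec S_\delta(\bar u)$, so
$\bar u\neq\bar v$.

\emph{Case 2: $u=(\vec p\,x)a_1\cdots a_m$ and $v=(\vec p\,y)b_1\cdots b_n$
with $x\neq y$.} By hypothesis $\bar x\perp\bar y$. Repeated use of
Lemma~\ref{perp}(i) gives $\overline{\vec p\,x}\perp\overline{\vec p\,y}$.
Repeated use of (ii), on both sides, gives $\bar u\perp\bar v$. So
$\bar u\neq\bar v$ by (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
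Let $A,B\subseteq\omega$ be infinite and coinfinite, with $A\cup B$ cofinite.
By Proposition~\ref{gap}, a tail of $\langle\ka_n:n<\omega\rangle$ witnesses
$j_A\perp j_B$, and in particular $j_A\neq j_B$. For two generators, let $A$
be the even numbers and $B$ the odd numbers. For $2^{\aleph_0}$ generators,
take the embeddings $j_{\omega\setminus C}$, where $C$ ranges over a family
of $2^{\aleph_0}$ infinite subsets of $\omega$ with pairwise finite
intersections. In both cases Theorem~\ref{free} applies.
\end{proof}

\begin{rmk}
The identity $j^{(m)}\circ j^{(n)}=j^{(n+1)}\circ j^{(m)}$ for $m\leq n$
gives $h_{i+1}=j^{(n_0)}\circ j^{(n_1-1)}\circ\cdots\circ j^{(n_i-i)}$. So
the even and odd numbers yield exactly the generators
\[
k=j\circ j^{(1)}\circ j^{(2)}\circ\cdots
\qquad\text{and}\qquad
\ell=j^{(1)}\circ j^{(2)}\circ\cdots
\]
of \cite{BCM}. Application and inverse limits of this form preserve
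$\Sigma^1_n$-elementarity \cite[Theorems 2.4 and 3.3]{Laver97}, so $k$ and
$\ell$ are $\Sigma^1_n$-elementary whenever $j$ is. Lemma~\ref{perp} also
shows that $ka_1\cdots a_m\neq\ell b_1\cdots b_n$ for arbitrary
$a_i,b_i\in\Ecal_\lambda$, which is the disjointness of iterated ranges
proved in \cite{BCM}.
\end{rmk}

\section{Translation into Laver Tables}\label{Tables}

The Laver table $A_n$ is the unique LD algebra on $\{1,\dots,2^n\}$ with
$m\cdot1\equiv m+1\pmod{2^n}$ for all $m$. Reduction modulo $2^n$ is a
homomorphism $A_{n+1}\to A_n$; let $\Dcal^*$ be the inverse limit. It is
shown in \cite{BCM} that under I2 the algebra $\Dcal^*$ has a free subalgebra
on two generators. The same translation applies to Theorem~\ref{main}.

We use the following results of Laver \cite{Laver95}; see also
\cite[Section 1]{Deh10}. Let $\Acal_j$ be the algebra generated by $j$. The
critical points of its members form a sequence $\gamma_0<\gamma_1<\cdots$ of
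length $\omega$, cofinal in $\lambda$. Write $a\equiv_n b$ if
$a(x)\cap V_{\gamma_n}=b(x)\cap V_{\gamma_n}$ for all $x\in V_{\gamma_n}$.
Then $\equiv_n$ is a congruence on $\Ecal_\lambda$, and
$\Acal_j/{\equiv_n}$ is isomorphic to $A_n$ by a map sending the class of $j$
to $1$. Moreover, every finite composite of members of $\Acal_j$ is
$\equiv_n$-equivalent to a member of $\Acal_j$.

\begin{cor}
If \textup{I3} holds, then $\Dcal^*$ has a free subalgebra on $2^{\aleph_0}$
generators.
\end{cor}

\begin{proof}
By Lemma~\ref{limit}, each $j_A$ agrees on $V_{\gamma_n}$ with a finite
composite of members of $\Acal_j$. Hence every element of the free algebra
constructed in Section~\ref{Main} is $\equiv_n$-equivalent to a member of
$\Acal_j$, and so determines an element of $A_n$. These maps to the $A_n$ are
homomorphisms compatible with reduction. They combine to a homomorphism into
$\Dcal^*$, which is injective because $\sup_n\gamma_n=\lambda$.
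\end{proof}

The number of generators in the corollary is optimal, as
$|\Dcal^*|=2^{\aleph_0}$.

\end{document}
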